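\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Fix}{\mathop{\mathrm{Fix}}\nolimits}

\begin{document}

\title{Seifert fibered surgeries on periodic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Seifert fibered surgery on a hyperbolic knot with a cyclic period is integral. This settles Gordon's conjecture on such surgeries for periodic knots. When the surgered manifold fibers over the sphere with three singular fibers, we show more: either the knot has genus one and the slope is $\pm1$ or $\pm2$, or the slope $r$ is odd, $|r|\le 2g+1$ for the genus $g$, and two of the singular fibers have index $|r|$. The proof compares the action of the period on Heegaard Floer homology with the conjugation involution.
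\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic knot $K$ in $S^3$ has only finitely many slopes $r$ for which the surgered manifold $K(r)$ is not hyperbolic, and such a manifold is reducible, toroidal or Seifert fibered. The Seifert fibered case is the least understood. A long-standing conjecture, stated by Gordon \cite[Conjecture 4.8]{Gordon}, asserts that $r$ is an integer whenever $K(r)$ is Seifert fibered.

In this paper, we study the conjecture for periodic knots. A knot $K$ has a \textit{cyclic period} $n\ge2$ if it is invariant under an orientation-preserving diffeomorphism of $S^3$ of order $n$ whose fixed point set is a circle disjoint from $K$.

\medskip

Our first theorem confirms the conjecture for all such knots.

\begin{theorem}\label{thm:integral}
Let $K$ be a hyperbolic knot with a cyclic period. If $K(r)$ is Seifert fibered for $r\in\mathbb{Q}$, then $r$ is an integer.
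\end{theorem}

Our second theorem restricts the integral surgeries as well. We denote the genus of $K$ by $g$.

\begin{theorem}\label{thm:small}
Let $K$ be a hyperbolic knot with a cyclic period. Suppose that $K(r)$ is Seifert fibered over $S^2$ with exactly three singular fibers. Then one of the following holds.
\begin{enumerate}
\item $g=1$ and $r\in\{\pm1,\pm2\}$.
\item $r$ is an odd integer with $3\le |r|\le 2g+1$, and the base orbifold is $S^2(|r|,|r|,c)$ for some $c\ge2$.
\end{enumerate}
\end{theorem}

Both cases occur. The figure-eight knot has period two. Its $\pm1$- and $\pm2$-surgeries are as in (1), and its $\pm3$-surgeries are as in (2). Infinite families of periodic knots with Seifert fibered $1$-surgeries are given in \cite{MMM}. The genus need not be one in (2): the Montesinos knot of type $(-2/3,1/3,2/5)$ has genus two and period two, and its $(-5)$-surgery is Seifert fibered (see \cite{Meier}).

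Section~\ref{sec:inv} describes the action of the period on $K(r)$. In Section~\ref{sec:root} we see that, in self-conjugate spin$^c$ structures, it acts on the Floer homology of $K(r)$ as the conjugation does. In Section~\ref{sec:cone} we see that the period preserves each summand in the surgery formula, whereas the conjugation reverses their order. The theorems are deduced in Section~\ref{sec:proof}.

\medskip

Let us review what was known. The conjecture holds when $K(r)$ is a lens space \cite{CGLS}, is reducible \cite{GL}, or is Haken \cite[Corollary J]{BZ}. In general the denominator of $r$ is at most eight \cite{LM}. Issa and McCoy \cite{IM} determined many of the Seifert fibered manifolds that can arise by non-integral surgery, and Heegaard Floer homology gives restrictions on the knot \cite{Gainullin, Wu}.

For periodic hyperbolic knots, Miyazaki and Motegi \cite{MM00} showed that a period greater than two excludes all exceptional surgeries, except for $0$-surgeries on genus one knots of period three. They also showed that toroidal surgeries are integral when the period is two. Seifert fibered surgeries on knots of period two were studied through the factor knot in \cite{MM02, Motegi} and \cite[Lemma 3.8]{IJ}. That method constrains the slope when the factor knot is non-trivial. We need no assumption on the factor knot.

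On the Floer theoretic side, the conjugation was identified with the reflection of a graded root by Dai and Manolescu \cite{DM}, and the covering involution of a Montesinos knot was treated in the same way by Alfieri, Kang and Stipsicz \cite{AKS}. Actions of symmetries of knots on the Floer homology of their surgeries were studied in \cite{DHM, Mallick}. Our argument does not apply to knots whose only symmetries are strong inversions or free periods, and we make no claim about them.

\section{The action on the surgered manifold}\label{sec:inv}

In this section, we determine how the period acts on the Seifert fibration.

We begin by fixing the setting, which is kept through Section~\ref{sec:cone}. Let $K$ be a hyperbolic knot with exterior $E(K)$, meridian $\mu$ and longitude $\lambda$. Let $f$ be a cyclic period of $K$. Passing to a power, we assume that its order $n$ is prime. The axis $C=\Fix(f)$ is a trivial knot. Let $K'$ and $C'$ be the images of $K$ and $C$ in $S^3/f=S^3$. Their linking number is prime to $n$. Let $E'$ be the exterior of $K'\cup C'$. Note that $E'$ is not a graph manifold, since $E(K)$ is a Dehn filling of a finite cover of $E'$ and has positive simplicial volume.

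Taking the mirror image if necessary, write $r=p/q$ with coprime $p\ge0$ and $q\ge1$. Assume that $M=K(p/q)$ is Seifert fibered over $S^2$ with exactly three singular fibers.

On $\partial E(K)$, the map $f$ is a rotation along $\lambda$. Hence it extends to a diffeomorphism of $M$ of order $n$, again denoted by $f$, which acts trivially on $H_1(M)=\Z/p$. If $n\nmid p$, then $\Fix(f)=C$ and $M/f=K'(p/nq)$. If $n\mid p$, then $\Fix(f)=C\cup K^*$, where $K^*$ is the core of the attached solid torus, and $M/f=K'((p/n)/q)$.

We use two results on a knot $k$ in a solid torus $V$ which does not lie in a ball.
\begin{itemize}
\item If a non-integral surgery on $k$ gives a Seifert fibered manifold, then $k$ is a core, a $0$-bridge braid, or a cable of a $0$-bridge braid \cite[Theorem 1.2]{MM97}. In particular the exterior of $k$ in $V$ is a graph manifold.
\item If a non-trivial surgery on $k$ gives a solid torus, then $k$ is a $0$- or $1$-bridge braid \cite{Gabai89}. In the latter case $k$ is the closure of a $w$-braid $(\sigma_b\cdots\sigma_1)(\sigma_{w-1}\cdots\sigma_1)^t$ with $1\le b\le w-2$ and $t\in\Z$ \cite{Gabai90}.
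\end{itemize}

The division into two types in the next lemma goes back to \cite{MM02, Motegi}; see also \cite[Lemma 3.8]{IJ}. We include a proof, since we need the precise values of $p$.

\begin{lemma}\label{lem:types}
We have $n=2$ and $p>0$. For a suitable Seifert fibration of $M$ over $S^2$, the map $f$ sends fibers to fibers, reverses their orientation, and induces a reflection of the base. Moreover, one of the following holds.
\begin{itemize}
\item[(I)] All three cone points lie on the mirror of the reflection, and $p\le2$.
\item[(II)] One cone point lies on the mirror, the other two are exchanged and have order $p$, and $p$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite{MS, DL}, $f$ is an isometry of a geometric structure on $M$. If the geometry is not spherical, every isometry preserves the fibration. (In the Euclidean case the holonomy has order at least three, so there is only one parallel line field.) In the spherical case, $\pi_1M\subset SO(4)$ projects to a cyclic group in one $SO(3)$ factor and to a non-cyclic group in the other. The group generated by $\pi_1M$ and a lift of $f$ then projects into some $O(2)$ in the first factor, and so preserves a Hopf fibration. Thus in all cases the fibers are the orbits of a circle action normalized by $f$.

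\begin{claim}
The map $f$ reverses the orientation of the fibers.
\end{claim}

\begin{proof}
Otherwise $f$ commutes with the circle action, and $\Fix(f)$ is a union of fibers. As $E(K)$ is not Seifert fibered, $K^*$ is not a fiber. So $n\nmid p$. The exterior of $C$ in $M$ is Seifert fibered, and so is its quotient by $f$. This quotient results from the non-integral $p/nq$-surgery on $K'$ in the solid torus $E(C')$. Hence $E'$ is a graph manifold, a contradiction.
\end{proof}

It follows that $n=2$. If $p=0$, then a regular fiber has infinite order in $H_1(M)$, and $f$ cannot reverse it. So $p>0$. The involution of the base reverses orientation and has fixed points, so it is a reflection.

Suppose that all cone points lie on the mirror. The singular fibers generate $H_1(M)$ and each is reversed by $f$. Thus $1=-1$ on $\Z/p$, and (I) holds.

Otherwise two cone points of the same order $a$ are exchanged. The third singular fiber is reversed, so its homology class has order at most two. The quotient of $H_1(M)$ by this class is $\Z/a$. Hence $p=a$ or $p=2a$, and the next claim gives (II).

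\begin{claim}
If two cone points are exchanged, then $p$ is odd.
\end{claim}

\begin{proof}
Suppose that $p$ is even, so that $\Fix(f)=C\cup K^*$. Let $\rho$ be the half-turn of the circle action. It commutes with $f$. Over the mirror minus its cone point, $\Fix(f)$ consists of two arcs exchanged by $\rho$, and the singular fiber contains only two fixed points. Therefore each of $C$ and $K^*$ contains exactly one of the arcs, and $\rho$ exchanges $C$ and $K^*$. So $\rho$ induces a homeomorphism of $E'$ which exchanges the boundary tori, and takes the filling slope of $M/f$ on $\partial N(K')$ to the meridian of $C'$.

Next we show that $K'$ is trivial. Take an invariant annular neighborhood of the mirror containing one cone point. The part of $M$ over its complement gives one solid torus in $M/f$. Cut the annulus into two invariant disks along arcs transverse to the mirror. Over each disk lies a solid torus whose core is reversed by $f$, and its quotient is a ball meeting the branch set in two unknotted arcs. The two balls meet in two disks and form a second solid torus. The image of $K^*$ consists of one arc in each ball, joining these two disks. It is thus a core of a genus one Heegaard splitting of $M/f$, and its exterior $E(K')$ is a solid torus.

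Filling $E'$ along the meridian of $K'$ gives the solid torus $E(C')$. Applying $\rho$, we find a non-trivial surgery on $C'\subset E(K')$ giving a solid torus. Since $E'$ is not a graph manifold, $C'$ is a $1$-bridge braid with axis $K'$. The braid word above is positive of length $t(w-1)+b$ if $t\ge0$, and reduces to a negative word of length $|t|(w-1)-b$ if $t<0$. This length $\ell$ is never $w-1$. So $C'$ has genus $(\ell-w+1)/2\neq0$, although it is a trivial knot. This is a contradiction.
\end{proof}

This completes the proof of Lemma~\ref{lem:types}.
\end{proof}

\section{Graded roots}\label{sec:root}

In this section, we study the Floer homology of $M$ by means of its Seifert fibration.

We use coefficients in $\Z/2$. For a rational homology sphere with a spin$^c$ structure, the \textit{tower} is the image of $U^N$ in $HF^+$ for large $N$, and $HF_{\red}$ is the quotient by the tower. The \textit{normalized degree} is the degree minus the correction term $d$. Diffeomorphisms act on $HF^+$, and isotopic ones act in the same way \cite{JTZ, Zemke}. Let $\iota$ denote the conjugation involution \cite{HM}. The cobordism maps $F_{W,\ft}$ are natural under diffeomorphisms and satisfy $\iota F_{W,\ft}=F_{W,\bar\ft}\,\iota$ \cite{OS06, Zemke}. Reversing the orientation of the manifold replaces $HF_{\red}$ by its dual, compatibly with diffeomorphisms and $\iota$, and changes a normalized degree $\delta$ to $-\delta-1$.

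Let $Y=\pm M$ be oriented as the boundary of a negative definite star-shaped plumbing $X$. We need the following facts.
\begin{itemize}
\item[(R1)] An element $\xi\in HF^+(-Y,\s)$ is determined by the values $F_{X,\ft}(\xi)\in HF^+(S^3)$, where $\ft$ runs over the extensions of $\s$ to $X$ \cite{OS03p}. This identifies each graded piece of $HF^+(-Y,\s)$ with the space of functions on the vertices of a \textit{graded root} at one height. The vertices are the components of the sublevel sets of $-c_1(\ft)^2$ in the lattice of these extensions. Only even normalized degrees occur \cite{Nemethi}.
\item[(R2)] There is a sequence of extensions of $\s$, canonically determined by $\s$, the weighted graph and its central vertex, which meets every such component \cite[Section 9]{Nemethi}.
\item[(R3)] If $\s$ is self-conjugate, then $\iota$ is induced by an involution of the graded root which fixes at most one vertex at each height \cite[Sections 2 and 3]{DM}.
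\end{itemize}

\begin{lemma}\label{lem:iota}
For each self-conjugate $\s$, we have $f_*=\iota$ on $HF^+(-Y,\s)$, and hence on $HF_{\red}(M,\s)$.
\end{lemma}

\begin{proof}
Complex conjugation is an involution $J$ of $X$ which acts on $H_2(X)$ by $-1$. On $Y$, it reverses the fibers and covers the reflection in a circle through the three cone points. In case (I), put $\sigma=\mathrm{id}$. In case (II), the exchanged fibers have the same Seifert invariants. So there is a diffeomorphism $\sigma$ of $X$ which exchanges the two corresponding legs and preserves the oriented fibration of $Y$.

The map $f^{-1}J\sigma$ of $Y$ preserves the oriented fibration and each singular fiber. It is isotopic to the identity, because the pure mapping class group of the thrice-punctured sphere and $H^1(S^2)$ are both trivial. By (R1), $f_*$ is therefore induced by $\ft\mapsto\sigma^*\bar\ft$, while $\iota$ is induced by $\ft\mapsto\bar\ft$. This proves case (I). In case (II), $\s$ is the only self-conjugate structure since $p$ is odd. So $\sigma$ preserves $\s$, and it acts trivially on the graded root by (R2).
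\end{proof}

In case (II) we also have to compare different spin$^c$ structures. If $HF_{\red}(-Y,\s)\neq0$, let $\delta(\s)$ be its largest normalized degree, and put
\[
T(\s)=\dim HF_{\red}(-Y,\s)+\tfrac12\,\delta(\s).
\]
Otherwise put $T(\s)=0$.

\begin{lemma}\label{lem:T}
In case (II), let $S^2(p,p,c)$ be the base orbifold and $\s_0$ the self-conjugate structure. If $(p,c)=(3,2)$, then $M$ is an L-space. Otherwise $T(\s_0)>T(\s)\ge0$ for every $\s\ne\s_0$.
\end{lemma}

\begin{proof}
We recall N\'emethi's formula \cite[Section 11]{Nemethi} in a convenient form. Let $-e_0$ be the central weight of $X$, and let $p/b$, $p/b$, $c/e$ be the continued fractions of the legs. Let $\Lambda$ be the abelian group generated by $L_0,\dots,L_3$ with relations $pL_1=pL_2=cL_3=L_0$. Each $E\in\Lambda$ is uniquely $\sum\beta_iL_i$ with $0\le\beta_1,\beta_2<p$ and $0\le\beta_3<c$. Put $|E|=\beta_0$, and call $E$ \textit{effective} if $|E|\ge0$. Put
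\[
N=e_0L_0-bL_1-bL_2-eL_3 .
\]
The spin$^c$ structures correspond to the cosets of $\Z N$. Given a coset, let $E_0$ be its first effective element, put $E_x=E_0+xN$, and define
\[
\tau(0)=0,\qquad \tau(x+1)-\tau(x)=1+|E_x|\quad(x\ge0).
\]
The vertices of the graded root at height $h$ are the maximal intervals on which $\tau\le h$. They lie in normalized degree $2(h-\min\tau)$.

Define $\deg\colon\Lambda\to\Z$ by $\deg L_1=\deg L_2=c$ and $\deg L_3=p$. Since $|H_1(Y)|=p\deg N$, we have $\deg N=1$. The $p$ cosets are distinguished by $j=\beta_1-\beta_2$ modulo $p$, and we take $|j|<p/2$. Let $S$ be the semigroup of non-negative integral combinations of $2c$ and $p$.

The effective elements are the $u_1L_1+u_2L_2+u_3L_3$ with all $u_i\ge0$. If one of them lies in the coset $j$ and has degree less than $c(p-|j|)$, then $u_1-u_2=j$. Hence an element $E$ of this coset with $\deg E<c(p-|j|)$ is effective exactly when $\deg E\in c|j|+S$, and then $|E|=0$. In particular $\deg E_x=c|j|+x$.

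The element $\Omega=L_0-L_1-L_2-L_3$ satisfies $|\Omega-E|=-2-|E|$ for all $E$. Put $n_j=pc-2c-p-2c|j|$. Then $\Omega-E_x$ lies in the coset $-j$ and has degree $c|j|+n_j-x$. Since $c|j|+n_j<c(p-|j|)$, we obtain
\[
\tau(x+1)-\tau(x)=\mathbf{1}_S(x)-\mathbf{1}_S(n_j-x)\quad(0\le x\le n_j),
\]
where the two terms are never both non-zero, and $\tau(x+1)\ge\tau(x)$ for $x>n_j$. Put $D_j=\#(S\cap[0,n_j])$.

\begin{claim}
For the coset $j$, we have $T=D_j$.
\end{claim}

\begin{proof}
If $n_j<0$, then $\tau$ is non-decreasing and both sides vanish. Let $n_j\ge0$. Then $\tau(1)=1$ and $\tau(n_j+1)=0$. For $x\in S$ with $0<x\le n_j$, we have
\[
\tau(x)=\#\bigl(S\cap[0,x)\bigr)-\#\bigl(S\cap(n_j-x,n_j]\bigr)\le0,
\]
because adding suitable non-negative multiples of $x$ maps the first set injectively to the second. Thus $\tau\le1$ on $[0,n_j+1]$. So the root has one vertex at each height $h\ge1$ and at least two at height $0$. This gives $\delta=-2\min\tau$.

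An interval at height $h$ begins either with a descent of $\tau$ to $h$, or with $x=0$ when $h\ge0$. There are $D_j$ descents. Summing the number of intervals minus one over $h\ge\min\tau$, we get $\dim HF_{\red}=D_j+\min\tau$.
\end{proof}

Now $n_0=(p-2)(c-1)-2$ is negative only for $(p,c)=(3,2)$, and then all $D_j$ vanish. Otherwise $D_0>D_j$ for $j\neq0$, since adding $2c|j|$ maps $S\cap[0,n_j]$ injectively into $S\cap(0,n_0]$. So $T$ has a unique maximum. As $T$ is invariant under conjugation, it is attained at $\s_0$.
\end{proof}

\section{The surgery formula}\label{sec:cone}

In this section, we compare Lemma~\ref{lem:iota} with the description of $M$ as a surgery.

We first recall the rational surgery formula \cite{OS11}, in the form given in \cite{NW} and \cite[Corollary 14 and Proposition 15]{Gainullin}. It holds for any coprime $p,q>0$.

The spin$^c$ structures on $K(p/q)$ are labeled affinely by $\Z/p$. Adding $q$ to a label corresponds to adding $\pm PD[\mu]$, and conjugation is $i\mapsto q-1-i$. We call the integers in the residue class of $\s$ the \textit{indices} of $\s$, and we call an index $i$ \textit{central} if $2i=q-1$. Put $s(i)=\lfloor i/q\rfloor$.

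To $K$ are associated finite-dimensional spaces $A_s^{\red}$, the reduced parts of $H_*(A_s^+)$, and a non-increasing sequence $V_s\ge0$. We have $A_s^{\red}=0$ and $V_{|s|}=0$ for $|s|\ge g$. On the other hand, $A^{\red}_{g-1}$ and $V_{g-1}$ do not both vanish, because $\widehat{HFK}(K,g)\ne0$ \cite{OS04}. The formula reads as follows.

\begin{itemize}
\item[(S1)] As graded vector spaces,
\[
HF_{\red}(K(p/q),\s)\cong\Theta(\s)\oplus\bigoplus_{i}A^{\red}_{s(i)},
\]
where $i$ runs over the indices of $\s$. The space $\Theta(\s)$ has one summand of dimension $V_{|s(i)|}$ for each index $i$, except for one index with $|s(i)|$ minimal. It lies in even normalized degrees. If $\s$ has a central index, then the summands are paired by $i\mapsto q-1-i$, so each graded piece of $\Theta(\s)$ has even dimension.
\item[(S2)] For $0\le i<p$,
\[
d(K(p/q),i)=d(L(p,q),i)-2\max\{V_{s(i)},V_{-s(i-p)}\}.
\]
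Here, for $0\le i<p+q$,
\[
d(L(p,q),i)=\frac{(2i+1-p-q)^2}{4pq}-\frac14-d(L(q,\bar p),\bar i),
\]
where the bars denote reduction modulo $q$.
\item[(S3)] If $|s(i)|$ is minimal among the indices of $\s$, then the normalized degree on the summand $A^{\red}_{s(i)}$ is the degree measured from the bottom of the tower of $H_*(A^+_{s(i)})$. In particular, it does not depend on the slope.
\end{itemize}

We return to the setting of Section~\ref{sec:inv}. The following is the key step.

\begin{proposition}\label{prop:key}
Let $\s$ be a self-conjugate spin$^c$ structure on $M$. Then $A^{\red}_{s(i)}=0$ for every non-central index $i$ of $\s$, and $\Theta(\s)=0$.
\end{proposition}

\begin{proof}
As in the proof of the surgery formula \cite{OS11}, we map $M$ to a large surgery, where different indices lie in different spin$^c$ structures. Let $m$ be a large power of $2$, and put $P=p+mq$ and $M'=K(P/q)$. Let $W$ be the cobordism from $M$ to $M'$ obtained by attaching $(-1)$-framed $2$-handles along $m$ parallel meridians of $K$. Put
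\[
G=\sum_\ft F_{W,\ft}\colon HF^+(M)\longrightarrow HF^+(M').
\]

\begin{claim}\label{clm:G}
The map $G$ is injective, and it induces a surjection on $HF_{\red}$.
\end{claim}

\begin{proof}
By the composition law, it suffices to treat one handle, attached to $K(r')$ with $r'>0$ of denominator $q$. The $0$-surgery on the meridian gives a lens space $L$ with $|H_1(L)|=q$. We have the surgery exact triangle \cite{OS05}
\[
HF^+(K(r'))\longrightarrow HF^+(K(r'+1))\longrightarrow HF^+(L)\longrightarrow HF^+(K(r')).
\]
The last cobordism is positive definite, so its map vanishes on towers. As $HF^+(L)$ consists of towers, this map is zero. Hence the first map is injective and the second is onto. Since $U$ is onto on $HF^+(L)$, the towers of $K(r'+1)$ already map onto $HF^+(L)$. So every element of $HF^+(K(r'+1))$ lies in the image of the first map modulo towers.
\end{proof}

Let $h_1,\dots,h_m\in H_2(W;\mathbb{Q})$ be the classes of the handles. Then $H_1(W)=0$, the group $H_2(W)$ consists of the $\sum n_jh_j$ with $n_j\in\Z$ and $p\mid\sum n_j$, and $h_j\cdot h_l=-\delta_{jl}-q/p$. In particular $W$ is negative definite. So each $F_{W,\ft}$ maps a tower onto a tower \cite{OS03a}.

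Call $\ft$ \textit{symmetric} if $c_1(\ft)$ takes the same value on all the $h_j$. Write $\ft=\ft_k$ if this value is $2k/p$, and put $F_k=F_{W,\ft_k}$. Then $\bar\ft_k=\ft_{-k}$, and $F_k$ has degree
\begin{equation}\label{eq:deg}
\frac{c_1(\ft_k)^2+m}{4}=\frac m4-\frac{k^2m}{pP}.
\end{equation}

\begin{claim}\label{clm:sym}
We have $G=\sum_kF_k$.
\end{claim}

\begin{proof}
An isotopy supported in a solid torus around the meridians permutes them cyclically. It gives a diffeomorphism of $W$ which permutes the $h_j$ cyclically and is the identity on $M$. On $M'$ it is supported in the surgered solid torus, which is again a solid torus, so it is isotopic to the identity. Therefore $F_{W,\ft}$ is constant on each orbit of the resulting action of $\Z/m$ on the spin$^c$ structures. Since $m$ is a power of $2$, only the fixed points contribute modulo $2$.
\end{proof}

\begin{claim}\label{clm:label}
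The restriction $\ft_k|_M$ is self-conjugate if and only if $p\mid 2k$. After possibly replacing $k$ by $-k$ throughout, $k$ ranges over $\Z+(q-1)/2$ and $\ft_k|_{M'}$ has the label $k+(q-1)/2$.
\end{claim}

\begin{proof}
Symmetric structures exist since $G\ne0$. They differ by multiples of the class $\alpha\in H^2(W)$ which takes the value $1/p$ on each $h_j$. Thus $k$ ranges over $\Z$ or $\Z+1/2$. The dual of the annulus $\mu\times I$ takes the value $\pm q/p$ on each $h_j$, so it equals $\pm q\alpha$. As $q$ is prime to $p$ and to $P$, adding $\alpha$ changes the label by $\pm1$ on each end of $W$. This proves the first assertion.

Choose the sign of $k$ so that the label on $M'$ increases with $k$. By conjugation symmetry, this label is $k+(q-1)/2+\varepsilon P/2$ with $\varepsilon\in\{0,1\}$ independent of $k$. Suppose that $\varepsilon=1$, and take $k\in\{0,1/2\}$. By (S2), $d(M',\ft_k)$ is bounded above independently of $m$. But $F_k$ maps tower onto tower, so $d(M',\ft_k)-d(M,\ft_k)$ is at least the degree \eqref{eq:deg}. This is impossible for large $m$.
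\end{proof}

Put $H_k=HF^+(M',\ft_k)$ for $|k|<P/2$. These belong to distinct spin$^c$ structures. For large $m$, (S1) and Claim~\ref{clm:label} show that the reduced part of $H_k$ is $A^{\red}_{s(i)}$ with $i=k+(q-1)/2$, and every $i$ with $|s(i)|<g$ occurs in this way.

Fix $B$ such that all homogeneous elements of $HF^+(M)$ of degree greater than $B$ lie in the towers. By (S2) and (S3), the degrees of $HF^+(M')$ are bounded below independently of $m$. For $|k|\ge P/2$, the degree \eqref{eq:deg} is at most $-m^2q/4p$. So for large $m$, these $F_k$ vanish in degrees at most $B$.

For a spin$^c$ structure $\s$ on $M$, let $H(\s)$ be the part of $HF^+(M,\s)$ in degrees at most $B$, and let $I(\s)$ be the set of $k$ with $|k|<P/2$ and $\ft_k|_M=\s$. By Claims~\ref{clm:G} and~\ref{clm:sym}, the map
\begin{equation}\label{eq:joint}
(F_k)_{k\in I(\s)}\colon H(\s)\longrightarrow\bigoplus_{k\in I(\s)}H_k
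\end{equation}
is injective, and it is surjective modulo the towers of the $H_k$.

Since $f$ is a rotation on $\partial E(K)$, it is isotopic on $M$ to a diffeomorphism $\varphi$ which is the identity on the attached solid torus and on a collar of $\partial E(K)$. We attach the handles in this collar. Then $\varphi$ extends over $W$ and fixes every $h_j$. Consequently $\varphi_*$ preserves each $H_k$, and
\begin{equation}\label{eq:comm}
F_k\,\varphi_*=\varphi_*F_k,\qquad F_{-k}\,\iota=\iota F_k .
\end{equation}

\begin{claim}\label{clm:red}
If $\s$ is self-conjugate and $0\ne k\in I(\s)$, then $H_k$ is a tower.
\end{claim}

\begin{proof}
We work modulo towers. Note that $-k\in I(\s)$. If $H_k$ is not a tower, then \eqref{eq:joint} gives $x\in H(\s)$ with $F_kx\ne0$ and $F_{-k}x=0$. By \eqref{eq:comm}, we have $F_{-k}\,\iota x\ne0$ and $F_{-k}\,\varphi_*x=0$. This contradicts Lemma~\ref{lem:iota}.
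\end{proof}

An index $i$ belongs to a self-conjugate structure exactly when $p\mid 2i+1-q$. So Claims~\ref{clm:label} and~\ref{clm:red} prove the first assertion of the proposition.

It remains to show that $\Theta(\s)=0$. If $M=Y$, then $HF_{\red}(M)$ lies in odd normalized degrees by (R1) and duality, and we are done by (S1). So let $M=-Y$. Then $\varphi_*=\iota$ on $H(\s)$ by Lemma~\ref{lem:iota}. Note that $\varphi_*$ is the identity on every $H_k$ which is a tower.

Suppose first that $H_k$ is a tower for all $k\in I(\s)$. By the injectivity of \eqref{eq:joint}, $\iota=\varphi_*$ is the identity on $H(\s)$. Then (R3) shows that $HF_{\red}(M,\s)=0$.

Otherwise $0\in I(\s)$ by Claim~\ref{clm:red}, so $q$ is odd. Put $i_0=(q-1)/2$. By (S2),
\begin{equation}\label{eq:d}
d(M',i_0)-d(M,i_0)=d(L(P,q),i_0)-d(L(p,q),i_0)=m/4,
\end{equation}
which is the degree of $F_0$. We note that $i_0$ is an index of $\s$. For odd $p$, this holds because there is only one self-conjugate structure. For $p=2$, it follows from \eqref{eq:d}, because the two correction terms of $M$ are not congruent modulo $2$. By Lemma~\ref{lem:types} there is no other case.

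Thus $F_0$ induces a surjection $HF_{\red}(M,\s)\to A_0^{\red}$ which preserves normalized degrees. By (S1), (S3) and the first assertion, its kernel has the same graded dimension as $\Theta(\s)$. Since $F_0$ maps tower onto tower, each element of this kernel is represented in
\[
Z=\ker\bigl(F_0\colon H(\s)\to H_0\bigr).
\]

For $x\in H(\s)$ and $0\ne k\in I(\s)$, we have $F_k(1+\varphi_*)x=0$ by Claim~\ref{clm:red}. So the injectivity of \eqref{eq:joint} shows that $(1+\varphi_*)x=0$ whenever $(1+\varphi_*)x\in Z$. As $Z$ is $\varphi_*$-invariant, it follows that $Z$ lies in $\ker(1+\iota)$ and meets $\mathrm{im}(1+\iota)$ trivially. By (R3), the quotient $\ker(1+\iota)/\mathrm{im}(1+\iota)$ has dimension at most one in each degree. Hence so do $Z$ and $\Theta(\s)$. By (S1) these dimensions for $\Theta(\s)$ are even, and therefore $\Theta(\s)=0$.
\end{proof}

\section{Seifert fibered surgeries}\label{sec:proof}

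In this section, we prove the two theorems. We use the fact that $p/q\ge 2g-1$ if $K(p/q)$ is an L-space with $p/q>0$ \cite[Corollary 1.4]{OS11}.

\subsection{Proof of Theorem~\ref{thm:small}}
We are in the setting of Section~\ref{sec:inv}, and we consider the two cases of Lemma~\ref{lem:types}.

\begin{claim}
In case (I), we have $q=1$ and $g=1$.
\end{claim}

\begin{proof}
Since $p\le2$, all spin$^c$ structures on $M$ are self-conjugate. If $q\ge2$, then every integer $s$ equals $s(i)$ for some non-central $i$. So $M$ is an L-space by Proposition~\ref{prop:key} and (S1). This is impossible, as $p/q<1$.

Thus $q=1$, and Proposition~\ref{prop:key} gives $A_s^{\red}=0$ for all $s\ne0$. The indices $1$ and $-1$ belong to the same structure $\s$, so $\Theta(\s)$ has a summand of dimension $V_1$. Hence $V_s=0$ for all $s\ge1$. Since $A^{\red}_{g-1}$ and $V_{g-1}$ do not both vanish, we conclude that $g=1$.
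\end{proof}

\begin{claim}
In case (II), we have $q=1$.
\end{claim}

\begin{proof}
Suppose that $q\ge2$. If $(p,c)=(3,2)$, then $M$ is an L-space and $3/q\ge2g-1$. So $K$ is a genus one knot with an L-space surgery, that is, a trefoil \cite{Ghiggini}. This is a contradiction. Hence $T(\s_0)>T(\s)\ge0$ for all $\s\ne\s_0$ by Lemma~\ref{lem:T}, and in particular $HF_{\red}(M,\s_0)\ne0$.

If $q$ is even, then there is no central index. So $HF_{\red}(M,\s_0)=0$ by Proposition~\ref{prop:key}, a contradiction.

If $q$ is odd, then Proposition~\ref{prop:key} gives $HF_{\red}(M,\s_0)\cong A_0^{\red}$. Let $\s_1\ne\s_0$ be the structure with index $(q+1)/2$. Since $q\ge3$, we have $s((q+1)/2)=0$. By (S1) and (S3), the dimension of $HF_{\red}(M,\s_1)$ is at least that of $HF_{\red}(M,\s_0)$ in each normalized degree. By duality the same holds for $-Y$. Hence $T(\s_1)\ge T(\s_0)$, again a contradiction.
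\end{proof}

\begin{claim}
In case (II), we have $p\le2g+1$.
\end{claim}

\begin{proof}
Let $\widetilde M$ be the universal abelian cover of $M=K(p)$. It is obtained from the $p$-fold cyclic branched cover of $K$ by $1$-surgery on the null-homologous lift of $K$. So it has the same first homology as this branched cover, which is generated by $2g$ elements.

On the other hand, the singular fiber over the mirror has order at most two in $H_1(M)$, and so is null-homologous. Hence $\widetilde M$ is pulled back from the $p$-fold cyclic cover of $S^2(p,p,c)$ by the sphere with $p$ cone points of order $c$. Therefore $H_1(\widetilde M)$ surjects onto $(\Z/c)^{p-1}$, and $p-1\le2g$.
\end{proof}

By these three claims, case (I) gives conclusion (1) and case (II) gives conclusion (2). \qed

\subsection{Proof of Theorem~\ref{thm:integral}}
Suppose that $K(r)$ is Seifert fibered and $r$ is not an integer. Then $K(r)$ is irreducible \cite{GL}, has non-cyclic fundamental group \cite{CGLS}, and is not Haken \cite[Corollary J]{BZ}. Such a manifold has a Seifert fibration over $S^2$ with exactly three singular fibers. This contradicts Theorem~\ref{thm:small}. \qed

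\end{document}
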